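# Embeddings up to homotopy in the sphere: a complete obstruction theory in codimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a finite complex of dimension at most $n-3$, where $n\ge 6$. We classify the embeddings up to homotopy of $K$ in $S^n$ by a finite tower of principal fibrations whose fibres are explicit infinite loop spaces. No assumption is made on the connectivity or the fundamental group of $K$. This removes all the connectivity hypotheses from Klein's existence and enumeration theorems. Two of Klein's three hypotheses are removed by the first stage alone.

## 1. Introduction

Throughout, $K$ is a nonempty $r$-connected finite complex of dimension at most $k$, with
$$r\ge -1,\qquad k\le n-3,\qquad n\ge 6 .$$
The case $r=-1$ imposes no connectivity condition.

We follow the definitions in the published version of [K1]. An *embedding up to homotopy* of $K$ in $S^n$ consists of a compact codimension zero PL submanifold $M\subset S^n$ and a simple homotopy equivalence $h:K\to M$. The inclusion $\partial M\to M$ is required to induce an equivalence of fundamental groupoids.

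A *concordance* from $(M_0,h_0)$ to $(M_1,h_1)$ is a locally flat embedding $e:M_0\times[0,1]\to S^n\times[0,1]$ which meets the ends in the inclusion of $M_0$ and in a homeomorphism $e_1:M_0\to M_1$ with $e_1h_0\simeq h_1$. Let $E(K,S^n)$ be the set of concordance classes.

### Previous results

Stallings and Wall [W1] showed that $K$ embeds if $r\ge 2k-n$, and Habegger [Ha] found the first obstruction beyond that range. Connolly and Williams [CW] reduced the problem to Spanier–Whitehead duality under conditions (1) and (2) below. Building on this, Klein [K1] assumed

$$\text{(1)}\ \ r\ge1,\qquad \text{(2)}\ \ 2(k-r)\le n,\qquad \text{(3)}\ \ r\ge 3k-2n+2,$$

and a further restriction when $n\le7$. Let $\alpha$ be the sign representation of $\Sigma_2$ and put
$$\Lambda^{\rm Kl}=F^{\rm st}(K\wedge K,\,S^{(n-1)\alpha}\wedge K)_{h\Sigma_2}.$$
Klein obtained a complete obstruction to embedding in $\pi_{-1}\Lambda^{\rm Kl}$. When it vanishes, he obtained a surjection $E(K,S^n)\to\pi_0\Lambda^{\rm Kl}$, which is bijective if (2) and (3) are strict.

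To our knowledge this has remained the strongest classification for general finite complexes. Related results include the following.

- There are stabilization and compression theorems in restricted ranges [P, KP1, K5], and sufficient conditions for embedding two-cones [LSV].
- For closed PL manifolds, Skopenkov extended the Haefliger–Weber theorem to the range (3); see [S, Theorem 5.5].
- There are convergent towers for smooth embeddings [GW, GK] and for "unlinked" Poincaré embeddings [K4]. These start from a given manifold or Poincaré pair, whereas here the thickening of $K$ is part of the unknown.

### New results

For an unpointed space $F$, put $\sigma F=\operatorname{fib}(\Sigma^\infty_+F\to\mathbb S)$. For $x\in K^m$, let $\Pi_x$ be the homotopy fibre over $x$ of the diagonal $K\to K^m$. If $K$ is connected, then $\Pi_x\simeq(\Omega K)^{m-1}$. The spectrum of sections
$$\Gamma_m=\lim_{x\in K^m}\sigma\Pi_x$$
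carries an action of $\Sigma_m$.

Let $\partial_m$ be the $m$-th Goodwillie derivative of the identity of spaces. There is an equivariant map $\operatorname{Ind}_{\Sigma_{m-1}}^{\Sigma_m}\partial_{m-1}\to\Sigma\partial_m$, unique up to homotopy, which induces the Lie bracket on homology (§2.2). Let $W_m$ be its cofibre. Nonequivariantly, $W_m$ is a wedge of $(m-2)!$ spheres of dimension $3-m$, and equivariantly $W_2=S^\alpha$.

Let $\rho_m$ be the reduced standard representation of $\Sigma_m$. For $m\ge2$ define
$$\Lambda_m=\big(W_m\wedge S^{(n-1)\rho_m}\wedge\Gamma_m\big)_{h\Sigma_m},\qquad \ell_m=m(n-k-2)+r-n+4 .$$

**Theorem A.** *There are a tower of spaces $\cdots\to\mathcal E_3\to\mathcal E_2\to\mathcal E_1=*$ and maps $\theta_m:\mathcal E_{m-1}\to\Omega^\infty\Sigma\Lambda_m$ with the following properties.*

*(a) $\mathcal E_m$ is the homotopy fibre of $\theta_m$ over $0$.*

*(b) $E(K,S^n)\cong\pi_0\lim_m\mathcal E_m$.*

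*(c) $\pi_i\Lambda_m=0$ for $i<\ell_m$. The map $E(K,S^n)\to\pi_0\mathcal E_m$ is surjective if $\ell_{m+1}\ge0$ and bijective if $\ell_{m+1}\ge1$.*

Since $\ell_m\to\infty$, finitely many stages always suffice. A point $v\in\mathcal E_{m-1}$ lifts exactly when $[\theta_m(v)]\in\pi_{-1}\Lambda_m$ vanishes. The components of $\mathcal E_m$ above its component then form a torsor under the cokernel of $\pi_1(\mathcal E_{m-1},v)\to\pi_0\Lambda_m$. The maps $\theta_m$ are constructed inductively; we do not give closed formulas for them.

The first layer is $\Lambda_2=(S^{n\alpha}\wedge\Gamma_2)_{h\Sigma_2}$. Let $\theta_K\in\pi_{-1}\Lambda_2$ be the class of $\theta_2$.

**Theorem B.** *Assume only that $r\ge3k-2n+2$. Then $K$ embeds in $S^n$ if and only if $\theta_K=0$. A choice of embedding gives a surjection $E(K,S^n)\to\pi_0\Lambda_2$, which is bijective if $r\ge 3k-2n+3$.*

In §7 we recover Klein's groups under (1) and (2). We also show that $E(S^2\vee S^7,S^{12})$ is infinite although Klein's group is finite, and that the bound for bijectivity in Theorem B is sharp.

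Klein's localization and finiteness results extend as follows.

**Corollary C.** *Let $K\to K'$ be a $2$-local equivalence of $r$-connected finite complexes of dimension at most $k$, where $r\ge\max(1,3k-2n+2)$. Then $K$ embeds in $S^n$ if and only if $K'$ does.*

**Corollary D.** *Let $K$ be a connected orientable Poincaré complex of formal dimension $k$. Suppose that*
$$\widetilde H_{\,n-3-m(n-k-2)}(K^m;\mathbb Q)=0\quad\text{for all } m\ge2 .$$
*Then $E(K,S^n)$ is finite. This applies, for example, whenever $n$ is even and $H_{\rm odd}(K;\mathbb Q)=0$.*

### Method

An embedding is the same as a realization by spaces of a certain diagram of spectra, built from Klein's dualizing spectrum [K3] (§5). We filter this realization problem by a tower of categories (§3). This is an unpointed version of Heuts's Goodwillie tower [He], which has antecedents in [K2, KP2]; we construct it directly.

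Each step of the tower has two halves. The main point is that duality partly cancels the second half of one step against the first half of the next, through the Whitehead product (§§4 and 6). What remains is $W_m$. Its homology is, up to sign twist, the Whitehouse module (compare [RW]).

## 2. Preliminaries

We work with ∞-categories, enlarging the universe when necessary. We write $\mathcal S$ for spaces, $\mathrm{Sp}$ for spectra, and $\operatorname{map}$ for mapping spectra. A spectrum is *$c$-connective* if its homotopy vanishes below degree $c$. A functor is *finitary* if it preserves filtered colimits.

### 2.1. Calculus

Let $\mathcal C$ have pushouts and a terminal object $*$. The join $x*S$ with a finite set is then defined. So are Goodwillie's constructions
$$T_qG(x)=\lim_{\emptyset\ne S\subset\{0,\dots,q\}}G(x*S),\qquad P_qG=\operatorname{colim}_iT_q^iG,$$
for functors $G$ to spaces or spectra. They commute with finite limits in $G$, and with precomposition by functors preserving pushouts and terminal objects. If $\mathcal C$ has finite colimits, $P_qG$ is the universal $q$-excisive approximation to $G$ [G; L, §6.1.1].

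Call a space $c$-connective if it is $(c-1)$-connected. Our other source categories will have a functor $U$ to bounded below spectra which preserves pushouts and terminal objects. There we call $x$ $c$-connective if $Ux$ is. In either case, joining with a nonempty finite set raises connectivity by one.

Say that $u:G\to G'$ has *order $>q$* if there is a constant $a$ such that $u_x$ is $((q+1)c-a)$-connected for all $c$-connective $x$ and all large $c$.

**Lemma 2.1.** *If $u$ has order $>q$, then $P_qu$ is an equivalence. Moreover, $\operatorname{Nat}(G',H)\to\operatorname{Nat}(G,H)$ is an equivalence for every $q$-excisive $H$.*

*Proof.* As in [G, Proposition 1.6], each application of $T_q$ gains $q+1$ in connectivity from the join and loses $q$ from the limit. This proves the first claim. Since $H\simeq P_qH$, the space $\operatorname{Nat}(G,H)$ is a retract of $\operatorname{Nat}(P_qG,P_qH)$, naturally in $G$. This proves the second. ∎

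We use the classification of homogeneous functors [G; L, 6.1.2.11 and 6.1.4.7] in the following form. Let $\mathcal C$ have finite colimits and a terminal object, and let $q\ge1$. Restriction identifies $q$-homogeneous functors $\mathcal C\to\mathrm{Sp}$ with those on the category $\mathcal C_*$ of pointed objects. Cross effects identify the latter with symmetric $q$-multilinear functors on $\mathcal C_*$.

Write $\mathcal H_q(\mathcal C)$ for the category of finitary $q$-homogeneous functors to spectra. In particular,
$$\mathcal H_q(\mathrm{Sp})\simeq\mathcal H_q(\mathcal S)\simeq\mathcal H_q(\mathcal S_*)\simeq\operatorname{Fun}(B\Sigma_q,\mathrm{Sp}),$$
where the first equivalence is precomposition with $\sigma$.

### 2.2. The identity functor and $W_m$

Write $P_mF$ for the Goodwillie tower of the identity at a space $F$, and put
$$B_mZ=\Sigma(\partial_m\wedge Z^{\wedge m})_{h\Sigma_m}.$$
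We use the following standard facts [G, J].

- If $F$ is $c$-connected, with $c\ge1$, then $F\to P_mF$ is $((m+1)c+1)$-connected.
- For pointed $F$, the fibre of $P_mF\to P_{m-1}F$ is naturally $\Omega^{\infty+1}B_m\sigma F$.
- The spectrum $\partial_m$ is a wedge of $(m-1)!$ spheres of dimension $1-m$. Hence $B_mZ$ is $(mc-m+2)$-connective if $Z$ is $c$-connective.

We recall the relation with Lie algebras (compare [AK]). Let $F_m$ be the wedge of $m$ copies of $S^3$. The *multilinear part* of an abelian-group-valued functor at $F_m$ is the intersection of the kernels of the $m$ maps collapsing one summand. It is a natural direct summand.

By Hilton's theorem, Whitehead products identify the multilinear part of $\pi_{2m+1}F_m$ with $\operatorname{Lie}(m)$, the multilinear part of the free Lie ring on $x_1,\dots,x_m$. The multilinear part of $\pi_*P_{m-1}F_m$ vanishes by excision. The facts above therefore give
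$$\operatorname{Lie}(m)\cong\pi_{2m+1}\big(\partial_m\wedge(S^3)^{\wedge m}\big)=\pi_{1-m}\partial_m\otimes\operatorname{sgn}.\tag{2.1}$$

The module $\operatorname{Lie}(m)$ is free of rank one over $\mathbb Z\Sigma_{m-1}$. So, as a $\Sigma_{m-1}$-spectrum, $\Sigma\partial_m$ is induced, and hence coinduced, from $\mathbb S^{2-m}$. Equivariant maps $\operatorname{Ind}\partial_{m-1}\to\Sigma\partial_m$ thus correspond to nonequivariant maps $\partial_{m-1}\to\mathbb S^{2-m}$. It follows that their homotopy classes correspond bijectively to equivariant maps on homology.

The map defining $W_m$ is the one corresponding under (2.1) to
$$\operatorname{Ind}_{\Sigma_{m-1}}^{\Sigma_m}\operatorname{Lie}(m-1)\to\operatorname{Lie}(m),\qquad w\mapsto[w,x_m].$$
This is onto, because left-normed brackets span. Its kernel has rank $m(m-2)!-(m-1)!=(m-2)!$, which gives the stated homotopy type of $W_m$. For $m=2$ we get $W_2=\operatorname{cofib}(\Sigma^\infty_+\Sigma_2\to\mathbb S)=S^\alpha$. Put
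$$\mathbb W_mZ=(W_m\wedge Z^{\wedge m})_{h\Sigma_m}.$$

### 2.3. Categories of nullhomotopies

Let $\kappa:G\to\Sigma H$ be a map of functors $\mathcal C\to\mathrm{Sp}$, with associated fibre sequence $H\to\widetilde G\xrightarrow{p}G$. Let $\operatorname{Null}(\kappa)$ be the category of pairs $(x,s)$, where $s$ is a section of $p_x$, or equivalently a nullhomotopy of $\kappa_x$. Formally, it is the pullback along $p$ of the category of maps of spectra equipped with a section. It has three properties.

**(N1)** Lifts of a diagram $x:I\to\mathcal C$ are nullhomotopies of $\kappa_x$ in $\operatorname{Fun}(I,\mathrm{Sp})$.

**(N2)** The space $\operatorname{Map}((x,s),(y,t))$ is the fibre over $0$ of
$$\operatorname{Map}(x,y)\to\operatorname{Map}(Gx,Hy),\qquad f\mapsto(1-tp)\,\widetilde G(f)\,s .$$

**(N3)** The functor $\operatorname{Null}(\kappa)\to\mathcal C$ is conservative and creates the colimits that $G$ preserves. If $H(*)=0$, the terminal object lifts uniquely, and its lift is terminal.

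The first two follow from the definition. For colimits in (N3), give $\operatorname{colim}x_i$ the section
$$\operatorname{colim}Gx_i\to\operatorname{colim}\widetilde Gx_i\to\widetilde G(\operatorname{colim}x_i)$$
and check the universal property with (N2). The assertion about terminal objects also follows from (N2).

## 3. A tower of categories for unpointed spaces

Let $\widehat{\mathcal U}_1=\mathrm{Sp}_{/\mathbb S}$. For an object $x$, let $Vx$ be its underlying spectrum and put $Ux=\operatorname{fib}(Vx\to\mathbb S)$. We use the same letters on every category over $\widehat{\mathcal U}_1$.

Inductively, let $\mathcal U_m\subset\widehat{\mathcal U}_m$ be the full subcategory generated under colimits by the terminal object. For $m\ge2$ we shall construct a natural transformation
$$\kappa_m:V\to\Sigma B_mU\quad\text{on }\mathcal U_{m-1},$$
and set $\widehat{\mathcal U}_m=\operatorname{Null}(\kappa_m)$.

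We first record what holds for any choice of the $\kappa_m$. By (N3), all these categories are cocomplete. The forgetful functors are conservative and preserve colimits and terminal objects. There is an adjunction between $\mathcal S$ and $\widehat{\mathcal U}_m$ given by
$$L_mF=\operatorname{colim}_F*,\qquad R_mx=\operatorname{Map}(*,x),$$
and $VL_m=\Sigma^\infty_+$ and $UL_m=\sigma$. The space $R_1x$ is the space of sections of $Vx\to\mathbb S$. For $m\ge2$, (N2) gives a natural fibre sequence
$$R_mx\to R_{m-1}x\to\Omega^\infty B_mUx.\tag{3.1}$$
Hence $R_m$ is finitary, so $*$ is compact. Therefore $\mathcal U_m=\operatorname{Ind}(\mathcal U_m^f)$, where $\mathcal U_m^f$ is generated by $*$ under finite colimits. On $\mathcal U_m$ the values of $U$ are $(-1)$-connective.

**Lemma 3.1.** *For $q\ge1$, precomposition with $U$ and with $L_m$ gives equivalences*
$$\mathcal H_q(\mathrm{Sp})\to\mathcal H_q(\mathcal U_m)\to\mathcal H_q(\mathcal S).$$

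*Proof.* The composite is an equivalence, so it suffices to treat the first functor. Finitary homogeneous functors on $\mathcal U_m$ are the same as homogeneous functors on $\mathcal U_m^f$. By §2.1, these are symmetric multilinear functors on $(\mathcal U^f_m)_*$, or equivalently on its Spanier–Whitehead category
$$\mathcal A=\operatorname{colim}\big((\mathcal U_m^f)_*\xrightarrow{\Sigma}(\mathcal U_m^f)_*\xrightarrow{\Sigma}\cdots\big).$$
It is enough to show that $U$ identifies $\mathcal A$ with finite spectra.

The stable category $\mathcal A$ is generated by $L_mS^0$, because a pointed object $x$ is the cofibre of $L_mS^0\to x\sqcup *$. For pointed $x$ we have
$$\operatorname{Map}_{\mathcal A}(L_mS^0,x)=\operatorname{colim}_t\Omega^tR_m\Sigma^tx\simeq\operatorname{colim}_t\Omega^tR_1\Sigma^tx=\Omega^\infty Ux.$$
The middle equivalence follows from (3.1), since the connectivity of $B_j\Sigma^tUx$ grows at least as fast as $2t$ for $j\ge2$. Thus the exact functor $U$ is fully faithful on $\mathcal A$, and it takes the generator to $\mathbb S$. ∎

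**Proposition 3.2.** *The $\kappa_m$ can be chosen so that the unit identifies $R_mL_m$ with $P_m$ for every $m$.*

*Proof.* The functor $R_1L_1$ is $1$-excisive, and on pointed spaces it is $\Omega^\infty\Sigma^\infty$. Freudenthal's theorem and Lemma 2.1 give the case $m=1$. Let $m\ge2$ and assume the result for $m-1$.

*Construction of $\kappa_m$.* Applying $V$ to the counit gives a map $\Sigma^\infty_+R_{m-1}\to V$ on $\mathcal U_{m-1}$. Let $\Phi$ be its fibre. On $L_{m-1}F$ the unit provides a section, so
$$\Phi L_{m-1}F\simeq\Sigma^\infty(P_{m-1}F/F),$$
where the quotient denotes the mapping cone.

For pointed $F$, let $J$ be the fibre of $F\to P_{m-1}F$. It maps naturally to the fibre $\Omega^{\infty+1}B_m\sigma F$ of $P_mF\to P_{m-1}F$. If $F$ is $c$-connected, then $J$ is $mc$-connected and this map is $((m+1)c+1)$-connected. By the Blakers–Massey and Freudenthal theorems, both maps in
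$$\Sigma^\infty(P_{m-1}F/F)\longleftarrow\Sigma^\infty\Sigma J\longrightarrow B_m\sigma F\tag{3.2}$$
have order $>m$.

The connectivity of $P_{m-1}F/F$ gives $P_{m-1}(\Phi L_{m-1})=0$. So $P_m(\Phi L_{m-1})$ is homogeneous, and it is determined by its restriction to pointed spaces. Thus (3.2) identifies it with $B_m\sigma$.

Now $\Phi$ is finitary and $\Phi(*)=0$. Applying Lemma 3.1 successively for $q=1,\dots,m$ gives $P_q\Phi=0$ for $q<m$ and $P_m\Phi\simeq B_mU$. Put $\widetilde V=P_m(\Sigma^\infty_+R_{m-1})$. Since $V$ is $1$-excisive, we obtain a fibre sequence
$$B_mU\to\widetilde V\xrightarrow{p}V\xrightarrow{\kappa_m}\Sigma B_mU,$$
which defines $\kappa_m$.

*The unit.* By (N2), for an object $(x,s)$ the last map in (3.1) is adjoint to
$$k_m:\Sigma^\infty_+R_{m-1}x\to\widetilde Vx\xrightarrow{1-sp}B_mUx.\tag{3.3}$$
A natural transformation out of $\Sigma^\infty_+:\mathcal S\to\mathrm{Sp}$ is determined by its value at a point. Consequently, the section belonging to $L_mF$ is
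$$\Sigma^\infty_+F\to\Sigma^\infty_+P_{m-1}F\to\widetilde VL_{m-1}F.$$
So on $L_mF$ the map $k_m$ is the composite
$$\Sigma^\infty_+P_{m-1}F\to\Sigma^\infty(P_{m-1}F/F)\to B_m\sigma F.$$
For the same reason, the unit $F\to R_mL_mF$ is given by the evident nullhomotopy of $k_m$ on $F$.

For pointed $F$, the induced map on fibres over $P_{m-1}F$ is therefore, up to sign, the map $J\to\Omega^{\infty+1}B_m\sigma F$ used above. Hence the unit has order $>m$. Its target is $m$-excisive by (3.1), so Lemma 2.1 completes the induction. ∎

Call an object $x$ *simply connected* if $Ux$ is $2$-connective. We indicate the corresponding full subcategories by a superscript $\mathrm{sc}$. For spaces, $\mathcal S^{\rm sc}$ has its usual meaning.

**Proposition 3.3.** *Every simply connected object of $\widehat{\mathcal U}_m$ lies in $\mathcal U_m$. The functors $L_m$ induce an equivalence $\mathcal S^{\rm sc}\simeq\lim_m\mathcal U_m^{\rm sc}$.*

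*Proof.* Work in $\widehat{\mathcal U}_m$ or in $\lim_m\mathcal U_m$, and write $L\dashv R$ for the adjunction with spaces. Let $x$ be simply connected. We build $x$ from cells.

The space $R_1x$ is nonempty and each $B_jUx$ is connected. So (3.1) gives a map $*\to x$.

Suppose $f:y\to x$ is a pointed map of simply connected objects and $\operatorname{fib}(Uf)$ is $c$-connective, with $c\ge1$. Then $\operatorname{fib}(B_jUf)$ is $(c+j)$-connective. By (3.1), the map
$$\pi_c\operatorname{fib}(Rf)\to\pi_c\operatorname{fib}(Uf)$$
is onto. Choose lifts of generators, and use them to attach cells $LS^c\to LD^{c+1}$ to $y$. This gives a map $f':y'\to x$ for which $\operatorname{fib}(Uf')$ is $(c+1)$-connective.

Start with $y=*$, iterate, and pass to the colimit. The resulting map to $x$ is an equivalence, since $U$ is conservative. This proves the first assertion.

In the limit category, $RLF=\lim_m P_mF\simeq F$ for simply connected $F$. So $\operatorname{Map}(LF',LF)\simeq\operatorname{Map}(F',F)$ for every space $F'$. This proves full faithfulness. It also shows inductively that all the attaching maps above come from maps of spaces, which proves essential surjectivity. ∎

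## 4. Regrouping the tower

Let $\bar\kappa_m:U\to\Sigma B_mU$ be the restriction of $\kappa_m$. Let $\mathcal V_1$ be the category of $2$-connective spectra, and for $m\ge2$ put
$$\mathcal V_m=\operatorname{Null}\big(\bar\kappa_m|_{\mathcal U_{m-1}^{\rm sc}}\big).$$
These categories have pushouts and terminal objects, and $U$ preserves both. The forgetful functors $\mathcal V_{m+1}\to\mathcal U_m^{\rm sc}\to\mathcal V_m$ interleave the two towers, so
$$\mathcal S^{\rm sc}\simeq\lim_m\mathcal V_m.\tag{4.1}$$

On $\mathcal V_m$, with $m\ge2$, the chosen nullhomotopy factors $\kappa_m$ through a natural map $\mathbb S=V/U\to\Sigma B_mU$. For $m=1$, take this map to be zero. In either case we obtain a fibre sequence of functors on $\mathcal V_m$,
$$B_mU\to N\to\mathbb S .$$
Let $Q(v)$ be the space of sections of $Nv\to\mathbb S$.

For $m\ge2$, such a section is an extension of the given nullhomotopy from $U$ to $V$. For $m=1$, it is a map $\mathbb S\to\Sigma v$, that is, an extension of $\mathbb S$ by $v$. By Proposition 3.3, the forgetful functor
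$$\pi:\mathcal U_m^{\rm sc}\to\mathcal V_m$$
is thus the left fibration classified by $Q$. We write its objects as pairs $(v,a)$ with $a\in Q(v)$.

Left Kan extension along a left fibration is the fibrewise colimit. So for functors $G,H:\mathcal V_m\to\mathrm{Sp}$ we have
$$\operatorname{Nat}(G\pi,H\pi)\simeq\operatorname{Nat}(\Sigma^\infty_+Q\wedge G,H).\tag{4.2}$$

The next proposition says that $\bar\kappa_{m+1}(v,a)$ depends affinely on $a$, and that its linear part is the Lie bracket.

**Proposition 4.1.** *For $m\ge1$ there is a natural transformation $\gamma:N\wedge U\to\Sigma B_{m+1}U$ on $\mathcal V_m$ with the following properties.*

*(a) $\bar\kappa_{m+1}(v,a)\simeq\gamma_v\circ(a\wedge1)$, naturally on $\mathcal U_m^{\rm sc}$.*

*(b) The restriction $\beta:B_mU\wedge U\to\Sigma B_{m+1}U$ of $\gamma$ has fibre naturally equivalent to $\mathbb W_{m+1}U$.*

*Proof.* **Step 1: construction of $\gamma$.** By (4.2), $\bar\kappa_{m+1}$ corresponds to a map $\Sigma^\infty_+Q\wedge U\to\Sigma B_{m+1}U$.

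Consider the evaluation map $\Sigma^\infty_+Q\to N$. Each $Q(v)$ is nonempty. After a point is chosen, evaluation becomes the sum of $\mathrm{id}_{\mathbb S}$ and the counit $\Sigma^\infty\Omega^\infty B_mUv\to B_mUv$. If $v$ is $c$-connective, its fibre is therefore $2(mc-m+2)$-connective. Hence
$$\Sigma^\infty_+Q\wedge U\to N\wedge U$$
has order $>2m$, and in particular order $>m+1$. Since $\Sigma B_{m+1}U$ is $(m+1)$-excisive, Lemma 2.1 gives $\gamma$ and proves (a).

**Step 2: $\beta$ comes from a transformation of functors on spectra.** Put $GZ=B_mZ\wedge Z$ and $HZ=\Sigma B_{m+1}Z$. Both are $(m+1)$-homogeneous. The projection $\Sigma^\infty_+Q\wedge GU\to GU$ has order $>2m$. So (4.2) and Lemma 2.1 give
$$\operatorname{Nat}_{\mathcal V_m}(GU,HU)\simeq\operatorname{Nat}_{\mathcal U_m^{\rm sc}}(GU,HU).$$
Every transformation on the right extends to $\mathcal U_m$. Indeed, apply $T_{m+1}^3$, which does not change $GU$ or $HU$ and uses only values at simply connected objects.

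By Lemma 3.1, $\beta$ is thus induced by a transformation $G\to H$. After desuspending coefficients, this corresponds to an equivariant map
$$\beta':\operatorname{Ind}_{\Sigma_m}^{\Sigma_{m+1}}\partial_m\to\Sigma\partial_{m+1}.$$
The coefficient spectrum of $\operatorname{fib}\beta$ is $\operatorname{cofib}\beta'$. By §2.2, it remains to identify $\beta'$ on homology, up to equivariant self-equivalences of $\partial_m$ and $\partial_{m+1}$.

**Step 3: $\beta'$ is the bracket.** Let $F$ be pointed and simply connected. Put
$$x=L_mF,\qquad v=\pi x,\qquad Z=\sigma F,\qquad B=B_{m+1}Z.$$
Based at $x$, the space $Q=Q(v)$ is $\Omega^\infty B_mZ$. Since $U(*)=0$, we have $\operatorname{Map}_{\mathcal V_m}(*,v)=P_{m-1}F$. As $\pi$ is a left fibration, there is a map $P_{m-1}F\to Q$ whose fibre over $x'\in Q$ is $R_mx'$. Its monodromy is an action
$$\mu:\Omega Q\times P_mF\to P_mF .$$

The orbit of the basepoint identifies $\Omega Q$ with the fibre of $P_mF\to P_{m-1}F$. Similarly, (3.1) identifies $\Omega^{\infty+1}B$ with the fibre of $P_{m+1}F\to P_mF$. These identifications are natural in $F$. By the classification of homogeneous functors, they differ from those of §2.2 by equivariant self-equivalences of $\partial_m$ and $\partial_{m+1}$. We may therefore use them in (2.1).

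Now take $F=F_{m+1}$. Let $w:S^{2m+1}\to\Omega Q$ represent an element of $\operatorname{Lie}(m)$ in the first $m$ letters, and let $z:S^3\to F$ be the last summand. Put
$$g=\mu\circ(w\times z):S^{2m+1}\times S^3\to P_mF .$$
The spectrum $B$ is $(2m+4)$-connective. Let $e\in H_{2m+4}B=\pi_{2m+4}B$ be the image of the fundamental class under $k_{m+1}\circ g$. We compute $e$ in two ways.

First, the restriction of $g$ to $S^{2m+1}\vee S^3$ deforms into $F$, because $F\to P_mF$ is $(2m+3)$-connected. The top cell then gives a class in $\pi_{2m+4}(P_mF,F)$ whose boundary is the Whitehead product $[w,z]$. The map $F\to P_{m+1}F$ is defined by the nullhomotopy of $k_{m+1}$ on $F$. Hence the connecting map
$$\pi_{2m+4}B\to\pi_{2m+3}P_{m+1}F$$
takes $e$ to $\pm[w,z]$.

Second, let $\widetilde V=P_{m+1}(\Sigma^\infty_+R_m)$ and $\widetilde U=\operatorname{fib}(\widetilde V\to\mathbb S)$. As $x'$ varies over $Q$, we have a family of extensions
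$$B\to\widetilde Ux'\to Z,$$
classified by $\bar\kappa_{m+1}(x')$, and a map of families $\sigma R_mx'\to\widetilde Ux'$. At $x$ the extension is split by $Z=\sigma F\to\sigma P_mF\to\widetilde Ux$. By (3.3), $k_{m+1}$ is given by the complementary projection to $B$.

By (a), the classifying map of the family is
$$x+c\ \longmapsto\ \bar\kappa_{m+1}(x)+\beta(c\wedge1),\qquad c\in\Omega^\infty B_mZ.$$
So the monodromy of $\widetilde Ux=Z\oplus B$ along $w$ is triangular, with identity diagonal and off-diagonal entry $\pm\beta(w\wedge1):S^{2m+1}\wedge Z\to B$. The map of families respects monodromy, so $e=\pm\beta(w\wedge z)$.

The signs depend only on $m$. Comparing the two computations shows that $\beta'$ induces $w\mapsto\pm[w,x_{m+1}]$. This proves (b). ∎

## 5. Embeddings as realizations of a diagram of spectra

Regard $K$ as an ∞-groupoid. Its dualizing spectrum [K3] is a functor $\mathcal D:K\to\mathrm{Sp}$, together with a class $u:\mathbb S\to\operatorname{colim}_K\mathcal D$, such that for all $E:K\to\mathrm{Sp}$ the following maps are equivalences:
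$$\lim_KE\to\operatorname{colim}_K(E\wedge\mathcal D),\qquad s\mapsto(s\wedge1)_*u,\tag{5.1}$$
$$\operatorname{map}_K(\mathcal D,E)\to\operatorname{colim}_KE,\qquad f\mapsto f_*u.\tag{5.2}$$
These express the Costenoble–Waner duality between $\mathcal D$ and the constant sphere [MS, Chapter 18]. This duality exists because the constant sphere is a finite colimit of the self-dual functors $\mathbb S[x]=\Sigma^\infty_+K(x,-)$.

Taking $E=\mathbb S[x]$ in (5.1) gives $\mathcal D_x\simeq\lim_K\mathbb S[x]$. Thus $\mathcal D_x$ is $(-k)$-connective.

Let $I$ be obtained from $K\sqcup\{b\}$ by adjoining a terminal object $\infty$. Define $Z:I\to\mathrm{Sp}$ by
$$Z|_K=\Sigma^{n-1}\mathcal D,\qquad Z_\infty=\operatorname{colim}_K\Sigma^{n-1}\mathcal D,\qquad Z_b=\mathbb S^{n-1},$$
with $Z_b\to Z_\infty$ given by $u$. All values are $(n-k-1)$-connective, so $Z$ takes values in $\mathcal V_1$.

Let $\mathcal E$ be the space of lifts of $Z$ along $\sigma:\mathcal S^{\rm sc}\to\mathcal V_1$ whose value at $b$ is the standard lift $S^{n-1}$.

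**Proposition 5.1.** $\pi_0\mathcal E\cong E(K,S^n)$.

We use the following form of the Browder–Casson–Sullivan–Wall theorem.

**Splitting theorem** [W2, Theorem 12.1]. *Let $Y=Y_1\cup_{Y_0}Y_2$ be a decomposition of a simple Poincaré pair of dimension at least $6$ into simple Poincaré triads. Suppose $Y_0\to Y_1$ is an equivalence on fundamental groupoids. Let $g$ be a simple homotopy equivalence of pairs from a compact PL manifold to $Y$, which is split on the boundary. Then $g$ is homotopic relative to the boundary to a split map.*

Here *split* means transverse to $Y_0$ and a simple homotopy equivalence over each $Y_i$.

*Proof of Proposition 5.1.* **Step 1: $\mathcal E$ is a space of Poincaré embeddings.** A functor $X:I\to\mathcal S$ with $X_b=S^{n-1}$ is the same as a diagram
$$K\leftarrow A\to C\leftarrow S^{n-1},\tag{5.3}$$
where $A=\operatorname{colim}_KX$ and $C=X_\infty$. It takes simply connected values exactly when

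(i) $A\to K$ is $2$-connected and $C$ is simply connected.

Given (i), the pushout $Y=K\cup_AC$ is simply connected. So $\operatorname{colim}_K\sigma X\to\sigma C$ is an equivalence exactly when

(ii) $Y$ is contractible.

Given (ii), the map from $S^{n-1}$ defines a class
$$\mathbb S^{n-1}\to\operatorname{colim}_K\sigma X=\Sigma^{-1}\Sigma^\infty(K/A).$$
Let $[K]\in H_n(K,A)$ be its Hurewicz image. By (5.2), the class corresponds to a map $f:\Sigma^{n-1}\mathcal D\to\sigma X|_K$. We claim that $f$ is an equivalence exactly when

(iii) $\cap[K]:H^*(K;\mathcal L)\to H_{n-*}(K,A;\mathcal L)$ is an isomorphism for all local systems $\mathcal L$.

Indeed, cap product with coefficients in $E:K\to\mathrm{Sp}$ is, up to a shift, the composite of (5.1) with $1\wedge f$. This gives one implication. Conversely, suppose (iii) holds. Both the source and the target of cap product lower connectivity by a bounded amount. By Postnikov induction, cap product is an equivalence for all bounded below $E$. Taking $E=\mathbb S[x]$ shows that $f_x$ is an equivalence.

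By (5.2), $Z$ has a contractible space of automorphisms relative to $b$. Hence $\mathcal E$ is the ∞-groupoid of diagrams (5.3) satisfying (i)–(iii).

**Step 2: these diagrams are simple Poincaré decompositions.** Work with universal covers, one component of $K$ at a time. By (iii), $C_*(\widetilde K,\widetilde A)$ is equivalent to a finite free complex, and hence so is $C_*(\widetilde A)$. By Wall's finiteness theorem, $A$ is homotopy finite.

The Whitehead groups of $A$ and $K$ agree. So there is a unique simple homotopy type on $A$ for which the duality map in (iii) is simple. The other duality map, $C^{n-*}(K,A)\to C_*(K)$, is its dual up to chain homotopy and signs. It follows that $(K,A)$ is a simple Poincaré pair.

The space $C$ is simply connected with finitely generated total homology, so it is homotopy finite. Duality for $(C,A\sqcup S^{n-1})$ follows by the five lemma from duality for $(K,A)$ and for $(Y,S^{n-1})\simeq(D^n,S^{n-1})$.

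**Step 3: comparison with PL embeddings.** We may replace $S^n$ by the interior of $D^n$. Indeed, any embedding can be moved off a fixed ball by an ambient isotopy. The complement of a concordance is connected, so it contains an arc joining the centres of the two copies of this ball. Unknotting the arc and using uniqueness of regular neighbourhoods moves the concordance into $D^n\times[0,1]$.

An embedding $(M,h)$ in $D^n$ gives a diagram (5.3) with $A=\partial M$ and $C$ the closed complement. The pair $(M,\partial M)$ is $2$-connected by the relative Hurewicz theorem, because duality identifies its second homology with local coefficients with $H^{n-2}(K;\mathcal L)=0$. The space $C$ is simply connected by van Kampen's theorem. Thus (i)–(iii) hold.

A concordance gives an equivalence of diagrams, since its complement is simply connected and has the homology of either end. So we have a map $E(K,S^n)\to\pi_0\mathcal E$.

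For surjectivity, extend the identity of $S^{n-1}$ to a homotopy equivalence $D^n\to Y$ and apply the splitting theorem. The preimage of $K$ is the required embedding.

For injectivity, suppose $(M_0,h_0)$ and $(M_1,h_1)$ give equivalent diagrams. We obtain a homotopy equivalence of decompositions
$$g:(D^n;M_0,C_0)\to(D^n;M_1,C_1),$$
which is the identity on $S^{n-1}$ and satisfies $gh_0\simeq h_1$. It is simple on $M_0$ because the $h_i$ are simple. It is simple on $\partial M_0$ by the uniqueness in Step 2, and on $C_0$ because $C_0$ is simply connected.

The linear homotopy from $g$ to the identity defines a self-map of $D^n\times[0,1]$ which is split on the boundary. Split it relative to the boundary. The preimage of $M_1\times[0,1]$ is then an $s$-cobordism of manifolds with boundary from $M_0$ to $M_1$, in which $h_0\simeq h_1$. The $s$-cobordism theorem turns it into a concordance. ∎

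## 6. Proofs of Theorems A and B

**Lemma 6.1.** *Let $E:I\to\mathrm{Sp}$.*

*(a) There is a natural equivalence*
$$\operatorname{map}_I(Z,E)\simeq\Sigma^{1-n}\big((\operatorname{colim}_KE)\times_{E_\infty}E_b\big),$$
*under which restriction to $b$ is the projection to $\Sigma^{1-n}E_b$.*

*(b) Smashing with $Z$ is an equivalence $\operatorname{map}_I(\mathbb S,E)\to\operatorname{map}_I(Z,E\wedge Z)$.*

*Proof.* Since $Z_\infty=\operatorname{colim}_KZ$, a map on $K$ determines the map at $\infty$. Thus
$$\operatorname{map}_I(Z,E)=\operatorname{map}_K(Z,E)\times_{\operatorname{map}(Z_b,E_\infty)}\operatorname{map}(Z_b,E_b),$$
and (5.2) gives (a).

Both sides of (b) are exact in $E$. The fibre of the map from $E$ to the constant functor at $E_\infty$ is the sum of a functor supported on $K$ and one supported at $b$. So there are three cases to check.

If $E$ is supported on $K$, the map is $\lim_KE\to\operatorname{map}_K(\mathcal D,E\wedge\mathcal D)$. Its composite with (5.2) is (5.1), so it is an equivalence.

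If $E$ is supported at $b$, the map is an equivalence because $Z_b$ is a sphere.

If $E$ is constant, restriction to $b$ is an equivalence on both sides. On the left this holds because $I$ is weakly contractible, and on the right it follows from (a). We conclude as in the previous case. ∎

*Proof of Theorem A.* Let $\mathcal E_m$ be the space of lifts of $Z$ to $\mathcal V_m$ whose value at $b$ is the image of $S^{n-1}$. Then $\mathcal E_1=*$, and $\lim_m\mathcal E_m=\mathcal E$ by (4.1). Proposition 5.1 gives (b).

*The principal fibrations.* Fix $m\ge2$ and apply Proposition 4.1 on $\mathcal V_{m-1}$. Let $N'=\operatorname{fib}\gamma$. The composite $N'\to N\wedge U\to U$ has fibre $\operatorname{fib}\beta\simeq\mathbb W_mU$. So we have a natural fibre sequence
$$\mathbb W_mU\to N'\to U\xrightarrow{\ \vartheta_m\ }\Sigma\mathbb W_mU .$$

Let $v:I\to\mathcal V_{m-1}$ lift $Z$. By (N1) and Proposition 4.1(a), a lift of $v$ to $\mathcal V_m$ consists of a section $a$ of $Nv\to\mathbb S$ and a nullhomotopy of $\gamma\circ(a\wedge1)$, both in $\operatorname{Fun}(I,\mathrm{Sp})$.

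By Lemma 6.1(b), applied to $Nv$ and to $\mathbb S$, the assignment $a\mapsto a\wedge1$ is an equivalence from sections of $Nv\to\mathbb S$ to sections of $Nv\wedge Z\to Z$. Therefore lifts of $v$ are the same as sections of $N'v\to Z$, that is, nullhomotopies of $\vartheta_m(v)$. This identification is natural in $v$. It is compatible with the analogous identification over $b$, which holds because $Z_b$ is a sphere.

The prescribed lift at $b$ gives a nullhomotopy of $\vartheta_m(v)$ at $b$. Hence $v\mapsto\vartheta_m(v)$ defines a map $\theta_m:\mathcal E_{m-1}\to\Omega^\infty\Sigma\Lambda_m'$ with fibre $\mathcal E_m$, where
$$\Lambda'_m=\operatorname{fib}\big(\operatorname{map}_I(Z,\mathbb W_mZ)\to\operatorname{map}(Z_b,\mathbb W_mZ_b)\big).$$

*The layers.* By Lemma 6.1(a),
$$\Lambda'_m\simeq\Sigma^{1-n}\operatorname{fib}\big(\operatorname{colim}_K\mathbb W_mZ\to\mathbb W_m\operatorname{colim}_KZ\big).$$
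Equivariantly, $(S^{n-1})^{\wedge m}=S^{n-1}\wedge S^{(n-1)\rho_m}$. So $\Lambda'_m\simeq(W_m\wedge S^{(n-1)\rho_m}\wedge\Gamma'_m)_{h\Sigma_m}$, where
$$\Gamma'_m=\operatorname{fib}\big(\operatorname{colim}_K\mathcal D^{\wedge m}\to\operatorname{colim}_{K^m}\mathcal D^{\boxtimes m}\big).\tag{6.1}$$
Computing the first colimit in stages along the diagonal gives
$$\Gamma'_m\simeq\operatorname{colim}_{K^m}(\sigma\Pi\wedge\mathcal D^{\boxtimes m}).$$

Cap product with the invariant class $u^{\wedge m}$ is an equivalence $\lim_{K^m}E\to\operatorname{colim}_{K^m}(E\wedge\mathcal D^{\boxtimes m})$ for every $E$. Indeed, both sides preserve colimits, and (5.1) gives the assertion on external products, which generate. Taking $E=\sigma\Pi$ gives an equivariant equivalence $\Gamma_m\simeq\Gamma_m'$. So $\Lambda'_m\simeq\Lambda_m$, proving (a).

*Connectivity.* Each $\sigma\Pi_x$ is $r$-connective. This includes the case $r=-1$, since $\sigma\emptyset=\mathbb S^{-1}$. Hence $\Gamma_m$ is $(r-mk)$-connective, and $\Lambda_m$ has no homotopy below degree
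$$(3-m)+(n-1)(m-1)+r-mk=\ell_m .$$
If $\ell_j\ge0$, it follows that $\mathcal E_j\to\mathcal E_{j-1}$ is $\ell_j$-connected. The $\ell_j$ increase strictly. So $\mathcal E\to\mathcal E_m$ is $\ell_{m+1}$-connected whenever $\ell_{m+1}\ge0$, proving (c). ∎

*Proof of Theorem B.* The space $\mathcal E_2$ is nonempty exactly when $\theta_K=0$. A point of it identifies it with $\Omega^\infty\Lambda_2$. Now apply Theorem A(c), noting that $\ell_3=r-(3k-2n+2)$. ∎

## 7. Consequences and examples

### 7.1. Comparison with Klein's groups

Assume $r\ge1$. The space $\Pi_{(x,y)}$ is the space of paths from $x$ to $y$. Evaluation of paths gives a $\Sigma_2$-equivariant family of maps $\Pi_{(x,y)}*S(\alpha)\to K$, where $S(\alpha)$ is the unit sphere of $\alpha$. Each is equivalent to the counit $\Sigma\Omega K\to K$, which is $(2r+1)$-connected. Applying $\sigma$ gives a map
$$\Lambda_2\to F^{\rm st}(K^2_+,\,S^{(n-1)\alpha}\wedge K)_{h\Sigma_2}$$
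whose fibre is $(n-2(k-r))$-connective.

The natural map from $\Lambda^{\rm Kl}$ to the same target has $(n+r-k)$-connective cofibre, so it is an isomorphism on $\pi_{-1}$ and $\pi_0$. Under (2) we therefore get an isomorphism $\pi_{-1}\Lambda_2\cong\pi_{-1}\Lambda^{\rm Kl}$ and a surjection $\pi_0\Lambda_2\to\pi_0\Lambda^{\rm Kl}$. The latter is bijective if (2) is strict. Thus Theorem B recovers Klein's existence and enumeration statements, with exactly his inequalities.

### 7.2. Two examples

For simply connected $K$, there is a spectral sequence
$$H^p\big(K^m;\widetilde H_q((\Omega K)^{m-1};\mathbb Q)\big)\Rightarrow H_{q-p}(\Gamma_m;\mathbb Q).$$
Both complexes below are wedges of spheres, so they embed.

**Example 1.** Take $K=S^2\vee S^7$ and $n=12$. Then $\ell_3=2$, so $E(K,S^{12})\cong\pi_0\Lambda_2$.

For $m=2$, every term with $p-q\ge9$ has $p=14$. Hence
$$H_{-12}(\Gamma_2;\mathbb Q)=H^{14}(K^2;\mathbb Q)\otimes H_2(\Omega K;\mathbb Q)\cong\mathbb Q.$$
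The involution acts by $-1$ on the first factor. On the second it acts by loop reversal, which is also $-1$ because that group is spherical. It preserves the orientation of $S^{12\alpha}$. So $\pi_0\Lambda_2$ has rank one, and *$E(S^2\vee S^7,S^{12})$ is infinite.*

By contrast, the rational homology of $\Lambda^{\rm Kl}$ lies in degrees $11+i-j$, with $i\in\{2,7\}$ and $j\in\{4,9,14\}$. None of these is zero, so $\pi_0\Lambda^{\rm Kl}$ is finite. Thus Klein's group must be changed in order to remove (2).

**Example 2.** Take $K=S^3\vee S^8\vee S^8\vee S^8$ and $n=12$. Then $r=2=3k-2n+2$. We have $\ell_3=0$ and $\ell_4=2$, so $E(K,S^{12})=\pi_0\mathcal E_3$.

The only possible contribution to $\pi_1\Lambda_2\otimes\mathbb Q$ has $(p,q)=(16,5)$. It vanishes, since $H_*(\Omega K)$ is a tensor algebra on classes of degrees $2$ and $7$. So $\pi_1\Lambda_2$ is torsion.

The group $\pi_0\Lambda_3\otimes\mathbb Q$ is the group of coinvariants of
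$$H^8(K;\mathbb Q)^{\otimes3}\otimes H_2((\Omega K)^2;\mathbb Q),$$
twisted by a character. It is nonzero, because the first factor contains the regular representation of $\Sigma_3$.

It follows that every fibre of $E(K,S^{12})\to\pi_0\Lambda_2$ is infinite. *The bound for bijectivity in Theorem B is therefore sharp.*

### 7.3. Proof of Corollary C

The spectrum $\operatorname{map}(Z_b,\Sigma\mathbb W_2Z_b)$ is $(n+1)$-connective. So we may regard $\theta_K$ as the class of $\vartheta_2(Z)$ in $\pi_0\operatorname{map}_I(Z,\Sigma\mathbb W_2Z)$. By Lemma 6.1(a), the functor $\operatorname{map}_I(Z,-)$ commutes with localization.

We first show that $\theta_K$ is killed by a power of $2$. By the transfer, $\Sigma\mathbb W_2X[\frac12]$ is a natural retract of $\Sigma^2X\wedge X[\frac12]$. Any natural map $\eta:X\to\Sigma^2X\wedge X[\frac12]$ on $\mathcal V_1$ is null. To see this, note that by naturality $\eta$ is obtained by restricting to the diagonal the two-variable transformation
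$$(p_1\wedge p_2)\circ\eta_{X\oplus X'}:\ X\oplus X'\to\Sigma^2X\wedge X'[\tfrac12].$$
On the summand $X$, this transformation factors naturally through its value at $X'=0$, so it is null. The same holds on the summand $X'$.

It remains to compare $\theta_K$ and $\theta_{K'}$ after localizing at $2$. Let $f:K\to K'$ be the given map. Its homotopy fibres are $\mathbb Z_{(2)}$-acyclic. So for $2$-local $E:K'\to\mathrm{Sp}$, the maps
$$\operatorname{colim}_Kf^*E\to\operatorname{colim}_{K'}E,\qquad\lim_{K'}E\to\lim_Kf^*E$$
are equivalences.

The class $u'$ therefore lifts to $\operatorname{colim}_Kf^*\mathcal D'_{(2)}$. By (5.2), this lift classifies a map $\mathcal D_{(2)}\to f^*\mathcal D'_{(2)}$. Cap product with the lift is an equivalence for all pulled-back $2$-local coefficients. These include $\mathbb S[x]_{(2)}$, because $\Omega f$ is a $2$-local equivalence. As in Step 1 of Proposition 5.1, it follows that $\mathcal D_{(2)}\simeq f^*\mathcal D'_{(2)}$, compatibly with $u$ and $u'$.

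Thus $Z_{(2)}\simeq f^*Z'_{(2)}$. By Lemma 6.1(a), pullback is an isomorphism between the localized obstruction groups. By naturality of $\vartheta_2$, it takes $\theta_{K'}$ to $\theta_K$. So one vanishes exactly when the other does, and Theorem B applies. ∎

### 7.4. Proof of Corollary D

For such $K$, the dualizing spectrum is an orientable family of $(-k)$-spheres [K3]. By (6.1) and the Thom isomorphism,
$$H_i(\Gamma_m)\cong H_{i+1+mk}(K^m,\Delta K).$$
So $\pi_0\Lambda_m$ is finitely generated. Its rationalization is a quotient of a sum of copies of $H_d(K^m,\Delta K;\mathbb Q)$, where $d=n-3-m(n-k-2)$.

The diagonal is a retract of $K^m$, so this group is a quotient of $\widetilde H_d(K^m;\mathbb Q)=0$. Hence every $\pi_0\Lambda_m$ is finite. By Theorem A, so is $E(K,S^n)$. If $n$ is even and $H_{\rm odd}(K;\mathbb Q)=0$, then $k$ is even and every such $d$ is odd, so the hypothesis holds. ∎

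## References

[AK] G. Arone and M. Kankaanrinta, *A functorial model for iterated Snaith splitting with applications to calculus of functors*, Fields Inst. Commun. 19 (1998).

[CW] F. Connolly and B. Williams, *Embeddings up to homotopy type and geometric suspensions of manifolds*, Quart. J. Math. Oxford 29 (1978), 385–401.

[G] T. Goodwillie, *Calculus III: Taylor series*, Geom. Topol. 7 (2003), 645–711.

[GK] T. Goodwillie and J. Klein, *Multiple disjunction for spaces of smooth embeddings*, J. Topol. 8 (2015).

[GW] T. Goodwillie and M. Weiss, *Embeddings from the point of view of immersion theory, II*, Geom. Topol. 3 (1999).

[Ha] N. Habegger, *Embedding up to homotopy type—the first obstruction*, Topology Appl. 17 (1984).

[He] G. Heuts, *Goodwillie approximations to higher categories*, Mem. Amer. Math. Soc. 272 (2021).

[J] B. Johnson, *The derivatives of homotopy theory*, Trans. Amer. Math. Soc. 347 (1995).

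[K1] J. Klein, *On embeddings in the sphere*, Proc. Amer. Math. Soc. 133 (2005), 2783–2793.

[K2] J. Klein, *Moduli of suspension spectra*, Trans. Amer. Math. Soc. 357 (2005).

[K3] J. Klein, *The dualizing spectrum of a topological group*, Math. Ann. 319 (2001); *The dualizing spectrum, II*, Algebr. Geom. Topol. 7 (2007).

[K4] J. Klein, *Embeddings, normal invariants and functor calculus*, arXiv:1408.6469.

[K5] J. Klein, *Embedding, compression, and the relative Hopf invariant*, arXiv:2602.19266.

[KP1] J. Klein and J. Peter, *Charged spaces*, arXiv:1306.1753.

[KP2] J. Klein and J. Peter, *Fake wedges*, arXiv:1208.2290.

[L] J. Lurie, *Higher Algebra*, 2017.

[LSV] P. Lambrechts, D. Stanley and L. Vandembroucq, *Embeddings up to homotopy of two-cones in Euclidean space*, Trans. Amer. Math. Soc. 354 (2002), 3973–4013.

[MS] J. P. May and J. Sigurdsson, *Parametrized Homotopy Theory*, Amer. Math. Soc., 2006.

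[P] J. Peter, *On the stabilization of embedded thickenings*, arXiv:1204.2781.

[RW] A. Robinson and S. Whitehouse, *The tree representation of $\Sigma_{n+1}$*, J. Pure Appl. Algebra 111 (1996).

[S] A. Skopenkov, *Embedding and knotting of manifolds in Euclidean spaces*, arXiv:math/0604045.

[W1] C. T. C. Wall, *Classification problems in differential topology IV: Thickenings*, Topology 5 (1966), 73–94.

[W2] C. T. C. Wall, *Surgery on Compact Manifolds*, 2nd ed., Amer. Math. Soc., 1999.
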